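\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\al}{\alpha}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{cor}[maintheo]{{\sc Corollary}}
\newtheorem{lem}{{\sc Lemma}}[section]
\newtheorem{prop}[lem]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remarks:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

\title[Toric Bernstein polynomials and summation by parts]
{Bernstein polynomials, summation by parts and toric K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Zelditch's theorem that the Bernstein
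polynomials $B_{h^N}(f)$ of a polarized toric K\"ahler manifold have a
complete asymptotic expansion, with all derivatives and up to the
boundary of the moment polytope. An integration by parts gives the
ratio of the norms of two neighboring monomials, and a summation by
parts then gives the expansion. No Bergman kernel asymptotics are
assumed. The toric Tian--Yau--Zelditch expansion comes out as a
consequence, as do a recursion for all the coefficients and the
expansion of Riemann sums over the polytope.
\end{abstract}

\maketitle

\section*{Introduction}

The weights $q_\al(x)=\binom N\al x^\al(1-x)^{N-\al}$ of the classical
Bernstein polynomial $\sum_\al f(\frac\al N)q_\al(x)$ satisfy a
differential equation in $x$ and a difference equation in $\al$:
\begin{equation}\label{TWO}
x(1-x)\,q_\al'=(\al-Nx)\,q_\al,\qquad
\frac{x}{1-x}\,q_{\al-1}=\frac{\al}{N-\al+1}\,q_\al .
\end{equation}
This article shows that the analogues of these two equations account
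for the asymptotics of Bernstein polynomials on every polarized toric
K\"ahler manifold.

Let $(L,h)\to(M,\omega)$ be a positively curved toric Hermitian line
bundle over a compact toric manifold of dimension $m$. Let
$P\subset\R^m$ be its closed moment polytope, an integral Delzant
polytope. Each $\al\in NP\cap\Z^m$ labels a monomial section of $L^N$.
Its pointwise norm square, viewed on $P$ and scaled to have integral
one, is denoted by $p_\al$. Zelditch \cite{Z1} defined
\begin{equation}\label{DEFB}
\ncal_{h^N}f=\sum_{\al\in NP\cap\Z^m}f\Big(\frac\al N\Big)p_\al,\qquad
\Pi_N=\ncal_{h^N}1,\qquad B_{h^N}f=\frac{\ncal_{h^N}f}{\Pi_N}.
\end{equation}
Thus $\Pi_N$ is the Bergman kernel on the diagonal. Let $H=(H_{kl})$ be
the matrix of the curvature form of $h$ in logarithmic coordinates. It
is a smooth function of $x\in P$ (see \S\ref{DEF}). We write
$\partial_k=\partial/\partial x_k$. The main theorem of \cite{Z1},
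with the dependence on the curvature spelled out, is the following.

\begin{maintheo}\label{BB}
There are differential operators $\lcal_j$ of order $2j$ such that, for
all $f\in C^\infty(P)$ and all $J,n\ge0$,
$$
B_{h^N}f=f+N^{-1}\lcal_1f+\cdots+N^{-J}\lcal_Jf+O(N^{-J-1})
\quad\text{in }C^n(P).
$$
The coefficients of $\lcal_j$ are universal polynomials in the
curvature $H$ of $h$ and its derivatives. In particular
$\lcal_1=\frac12\sum H_{kl}\partial_k\partial_l$.
\end{maintheo}

Here `universal' means that the polynomials depend only on $j$ and $m$.
The companion result of \cite{Z1} concerns the numerator.

\begin{maintheo}\label{NUM}
There are differential operators $\ncal_j$ of order $2j$, whose
coefficients are universal polynomials in $H$ and its derivatives, such
that for all $f\in C^\infty(P)$,
$$
\ncal_{h^N}f\sim N^mf+N^{m-1}\ncal_1f+N^{m-2}\ncal_2f+\cdots
\quad\text{in }C^\infty(P).
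$$
They are computed from the coefficients $a_j=\ncal_j1$ of the expansion
of $\Pi_N$ by \eqref{REC}, and the $a_j$ are computed in turn by
\eqref{AJ}.
\end{maintheo}

Integration over $P$ gives, as in \cite{Z1}, a formula of
Euler--MacLaurin type (cf.\ \cite{GS}).

\begin{cor}\label{EM}
For $f\in C^\infty(P)$,
$$
\sum_{\al\in NP\cap\Z^m}f\Big(\frac\al N\Big)\sim N^m\int_Pf\,dx
+\frac{N^{m-1}}2\int_{\partial P}f\,d\sigma
+\sum_{j\ge2}N^{m-j}\int_P\ncal_jf\,dx,
$$
where $d\sigma$ is Lebesgue measure on each facet, normalized by the
lattice of that facet.
\end{cor}

The earlier proofs known to us start from the asymptotics of the
Bergman kernel of a general positive line bundle. The first proof in
\cite{Z1} uses the Boutet de Monvel--Sj\"ostrand parametrix \cite{BS}.
The second uses the diagonal expansion of \cite{Ca,Z2} and a
localization lemma from \cite{SoZ}. Feng's extension to noncompact
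manifolds \cite{F} uses the construction of \cite{BBS}. Most of the
difficulty lies in these inputs: even the direct approaches
\cite{BBS,HKSX} build a local reproducing kernel to all orders and
then compare it with the global one by $L^2$ estimates for
$\bar\partial$.

We reverse the order of deduction and treat the quotient $B_{h^N}f$
first. Since it is an average, it depends only on the ratios of the
weights, and the ratio of two neighboring norming constants has a
smooth expansion up to $\partial P$ (Lemma \ref{RATIO}). Summation by
parts then shows that $B_{h^N}f-f$ is $N^{-1}$ times another average of
the same kind, up to terms of higher order. Iterating gives the
expansion (Proposition \ref{MAIN}). The Bergman kernel is recovered
afterwards from the Bernstein polynomials of linear functions. Apart
from the standard toric coordinates, the tools are Taylor's formula,
the divergence theorem and Poisson summation. There is no parametrix,
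$\bar\partial$ estimate or stationary phase, and interior and boundary
points are treated together.

Several ingredients are borrowed. Lemma \ref{LAP} and its proof are due
to Burns, Guillemin and Uribe \cite{BGU} for the canonical metric, and
were extended to all toric metrics by Sena-Dias \cite{SD} and by
Pokorny and Singer \cite{PS}. These papers are the closest in method.
They use the lemma to expand $\Pi_N$ as a distribution, and \cite{SD}
finds $a_1$ from a Riemann sum, as we do for all $a_j$. Identity
\eqref{COMM} is the one behind the moment recursions of H\"ormander
\cite{Ho} and Tate \cite{T}, whose measures have barycenter exactly
$x$; its first two cases appear in \cite{Z1}. The summation by parts
is modeled on the Stein--Chen identity for the Poisson law \cite{Ch}.
What appears to be new is its combination with Lemma \ref{RATIO} to
obtain pointwise expansions. All the lemmas are proved below.

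\section{\label{FS}The Fubini--Study metric and the binomial weights}

We first indicate the mechanism on $P=[0,1]$; nothing in this section
is needed later. For the Fubini--Study metric $p_\al=(N+1)q_\al$, and
$t(x)=x/(1-x)$ is the square modulus of the affine coordinate. With
$y=\al/N$, the factor in the second equation of \eqref{TWO} is
$$
\frac{y}{1-y+N^{-1}}=t(y)-N^{-1}\frac{y}{(1-y)^2}+\cdots .
$$
Multiply that equation by $G(y)$, where $G$ is smooth and vanishes near
$1$, and sum over $\al$. The factor is zero at $\al=0$, so shifting the
index leaves no boundary term, and for $x<1$ we get
$$
\sum_\al\big(t(y)-t(x)\big)G(y)\,q_\al(x)
=\frac1N\sum_\al\Big(t(x)G'(y)+\frac{y\,G(y)}{(1-y)^2}\Big)q_\al(x)
+O(N^{-2}).
$$
Away from $1$, any smooth function of $y$ which vanishes at $y=x$ is a
multiple of $t(y)-t(x)$. Its average therefore gains a factor $N^{-1}$.
This is the step we shall iterate.

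\section{\label{DEF}Bernstein polynomials in the charts at the vertices}

We fix notation for the standard description of toric metrics
\cite{G,A}. On the open orbit write $z=e^{\rho/2+i\theta}$ and
$h=e^{-\phi(\rho)}$. The moment map $\mu:M\to P$ is given there by
$x=\nabla_\rho\phi$, and its fibers are the orbits of the real torus.
The symplectic potential is $u(x)=\langle x,\rho\rangle-\phi(\rho)$,
and $\rho=\nabla u(x)$. The curvature form of $h$ is
$$
\omega=\frac i2\sum_{k,l}H_{kl}\,\frac{dz_k}{z_k}\wedge
\frac{d\bar z_l}{\bar z_l},\qquad H=\nabla^2_\rho\phi=(\nabla_x^2u)^{-1}.
$$

\begin{defin}
For $\al\in NP\cap\Z^m$, the functions $p_\al$ in \eqref{DEFB} are
$p_\al=w_\al/Q(\al)$, where
$$
w_\al=e^{\langle\al,\rho\rangle-N\phi}
=e^{N(u(x)+\langle\frac\al N-x,\nabla u(x)\rangle)},\qquad
Q(\al)=\int_Pw_\al\,dx .
$$
\end{defin}

The dependence on $N$ is suppressed. We have scaled the volume form of
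$M$ so that it pushes forward to $dx$; this has no effect on $B_{h^N}$.

For a vertex $v$, let $U=U_v$ be $P$ with the facets not containing $v$
removed. These sets cover $P$, and we call them \emph{charts}. By the
Delzant condition, a substitution $x\mapsto A(x-v)$,
$\al\mapsto A(\al-Nv)$ with $A\in GL(m,\Z)$ places $P$ in
$\R^m_+=[0,\infty)^m$ and makes $U$ relatively open in $\R_+^m$. It
preserves $u$, $w_\al$ and $dx$, and changes $\rho$ linearly. In a
chart we always use these coordinates. Then $\mu^{-1}(U)=\C^m$, and
$\phi$ is a smooth invariant K\"ahler potential on all of $\C^m$.

Put $t_k=|z_k|^2=e^{\rho_k}$. A smooth function which is even in each
variable is a smooth function of their squares (Whitney), so $\phi$ is
smooth in $t\in\R_+^m$. We have
\begin{equation}\label{CHART}
x_k=t_kb_k,\qquad b_k:=\frac{\partial\phi}{\partial t_k}>0,\qquad
w_\al=t^\al e^{-N\phi},
\end{equation}
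and $t\mapsto x$ is a diffeomorphism of $\R_+^m$ onto $U$. Indeed, it is
a bijection with Jacobian $\det(\phi_{z_k\bar z_l})>0$, and
$b_k=x_k/t_k$ is positive because it is an average of
$\partial x_k/\partial t_k=\phi_{z_k\bar z_k}$. We regard $t$, $\phi$
and $b_k$ as smooth functions on $U$. In particular
$p_\al\in C^\infty(P)$.

Let $X_k=\partial/\partial\rho_k=\sum_lH_{kl}\partial_l$. In a chart
$X_k=t_k\,\partial/\partial t_k$, and the $X_k$ of different coordinate
systems are constant linear combinations of one another. Hence they are
smooth on $P$ and tangent to every facet, and $H_{kl}=X_kx_l$ is smooth
on $P$. The analogue of the first equation in \eqref{TWO} is
\begin{equation}\label{ODE}
X_kp_\al=(\al_k-Nx_k)\,p_\al .
\end{equation}

We use Taylor's formula in Hadamard's form. For $f$ smooth on a convex
set, put $D_k^yf(x)=\int_0^1(\partial_kf)(y+s(x-y))\,ds$. Then
\begin{equation}\label{HAD}
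f(x)=f(y)+\sum_k(x_k-y_k)D_k^yf(x),\qquad
(\partial^\gamma D^y_kf)(y)=\frac{\partial^\gamma\partial_kf(y)}{|\gamma|+1}.
\end{equation}

Throughout, $N$ is large. An \emph{expansion}
$g_N\sim\sum_{j\ge0}c_jN^{-j}$ has smooth coefficients, and the error
after the terms $j<J$ is $O(N^{-J})$ for every $J$, in the sense
indicated. Expansions can be multiplied and exponentiated, and inverted
if $c_0$ has no zeros. Divergences are taken with respect to $dx$, and
$e_1,\dots,e_m$ is the standard basis of $\Z^m$.

\section{\label{NORM}Monomials, Toeplitz eigenvalues and norming constants}

For $f\in C^\infty(P)$ put $E_\al f=\int_Pf\,p_\al\,dx$. These are the
eigenvalues of the Toeplitz operator with symbol $f\circ\mu$.

\begin{lem}[cf.\ \cite{BGU,SD,PS}]\label{LAP}
There are $f_j\in C^\infty(P)$, with $f_0=f$ and
$\supp f_j\subset\supp f$, such that
$E_\al f\sim\sum_jf_j(\al/N)N^{-j}$ uniformly in $\al$.
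\end{lem}

\begin{proof}
Put $T_yf=\sum_k\dv\big((D^y_kf)X_k\big)$ and take $y=\al/N$. By
\eqref{HAD} and \eqref{ODE},
$$
E_\al f=f(y)-\frac1N\sum_k\int_P(D_k^yf)\,X_kp_\al\,dx
=f(y)+\frac1NE_\al(T_yf).
$$
There is no boundary term because $X_k$ is tangent to the facets.
Iterating,
$$
E_\al f=\sum_{j<J}N^{-j}(T_y^jf)(y)+N^{-J}E_\al(T_y^Jf).
$$
The function $(T_y^jf)(x)$ is smooth, hence bounded, on $P\times P$. If
$f$ vanishes near $y$, so does $T_y^jf$.
\end{proof}

We turn to the second equation in \eqref{TWO}. Fix a chart $U$, a
compact set $K\subset U$ and an index $k$. If $\al/N\in K$ and
$\al_k\ge1$, then $\al-e_k\in NP$, since $U$ is open in $\R_+^m$ and $N$
is large. By \eqref{CHART},
\begin{equation}\label{DIFF}
t_k\,p_{\al-e_k}=R(\al)\,p_\al\quad\text{on }U,\qquad
R(\al):=\frac{Q(\al)}{Q(\al-e_k)} .
\end{equation}
When $\al_k=0$ we set $R(\al)=0$. The point of the next lemma is that
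one smooth expansion covers both cases.

\begin{lem}\label{RATIO}
There are functions $r_j$, smooth near $K$, such that uniformly for
$y=\al/N\in K$,
$$
R(\al)\sim t_k(y)+\sum_{j\ge1}r_j(y)N^{-j}.
$$
\end{lem}

\begin{proof}
Choose $\chi\in C_0^\infty(U)$ equal to $1$ near $K$, and let
$V=\chi\,\partial/\partial t_k$. Suppose that $\al_k\ge1$. The field
$w_\al V=\chi w_{\al-e_k}X_k$ is tangent to the facets, so
$$
0=\int_P\dv(w_\al V)\,dx
=\int_P\big(\al_k\chi\,w_{\al-e_k}-(N\chi b_k-\dv V)\,w_\al\big)\,dx .
$$
By Lemma \ref{LAP}, $E_{\al-e_k}(1-\chi)=O(N^{-\infty})$. Dividing by
$NQ(\al-e_k)$ therefore gives
$$
R(\al)\,\big(E_\al(\chi b_k)-N^{-1}E_\al(\dv V)\big)=y_k+O(N^{-\infty}).
$$
This is also true when $\al_k=0$, since then $R(\al)=y_k=0$. By Lemma
\ref{LAP}, the factor in parentheses has an expansion with leading term
$b_k(y)>0$. Divide by it and use $y_k/b_k(y)=t_k(y)$.
\end{proof}

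Besides this we need only rough bounds, in which the powers of $N$ are
unimportant. For the Gaussian factor compare \cite[Lemma 3.2]{PS}.

\begin{lem}\label{ROUGH}
There are positive constants, independent of $N$, $\al$ and $x\in P$,
such that
\begin{enumerate}
\item $\|p_\al\|_{C^n(P)}\le C_nN^{m+n}$;
\item $p_\al(x)\le CN^me^{-cN|x-\al/N|^2}$;
\item $\Pi_N(x)\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $y=\al/N$. In (1) and (3) we may assume that $x$ lies in a fixed
compact subset of a chart $U$. By \eqref{CHART},
\begin{equation}\label{MONO}
p_\al(x)=Q(\al)^{-1}x^\al e^{N\psi_y(x)},\qquad
\psi_y=-\phi-\sum_ky_k\log b_k,
\end{equation}
and each derivative of $\psi_y$ is locally bounded on $U$, uniformly in
$y\in P$.

(1) Let $x'$ lie in the cube $x+[\frac1N,\frac2N]^m\subset U$. The
binomial theorem gives
$\partial^\gamma x^\al\le\gamma!\,N^{|\gamma|}(x')^\al$. Also
$|\partial^\gamma e^{N\psi_y(x)}|\le C_\gamma N^{|\gamma|}e^{N\psi_y(x')}$.
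Hence $|\partial^\gamma p_\al(x)|\le C_\gamma N^{|\gamma|}p_\al(x')$.
Now average over the cube and use $\int_Pp_\al\,dx=1$.

(2) Let $x$ be an interior point and $x_s=x+s(y-x)$, $0\le s<1$. By
\eqref{ODE}, and since $H$ is bounded,
$$
\frac d{ds}\log p_\al(x_s)=N(1-s)\big\langle H(x_s)^{-1}(y-x),y-x\big\rangle
\ge2cN(1-s)|y-x|^2 .
$$
So $p_\al(x)\le p_\al(y)e^{-cN|x-y|^2}$, and by continuity this holds on
all of $P$. Bound $p_\al(y)$ by (1).

(3) We have just seen that the probability density $p_\al$ is largest at
$y$, so $p_\al(y)\ge1/\operatorname{Vol}(P)$. Given $x$, take
$\al_k=\lfloor Nx_k\rfloor$. Then $y\in U$ and $0\le x_k-y_k<1/N$, so
\eqref{MONO} gives $\Pi_N(x)\ge p_\al(x)\ge c\,p_\al(y)$.
\end{proof}

\section{\label{PROOF}Proof of Theorems \ref{BB} and \ref{NUM}: existence of the expansions}

In order to iterate, we let the function being averaged depend on $x$.
For $F\in C^\infty(P\times P)$ put
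$$
[F]_N(x)=\frac1{\Pi_N(x)}\sum_\al F\Big(x,\frac\al N\Big)p_\al(x).
$$
Then $|[F]_N|\le\sup|F|$, and $[F]_N=B_{h^N}f$ when $F(x,y)=f(y)$.

\begin{prop}\label{MAIN}
$[F]_N$ has an expansion in $C^\infty(P)$ with leading term $F(x,x)$.
\end{prop}

\begin{proof}
We claim that there are $F_j\in C^\infty(P\times P)$ such that, for every
$J$ and uniformly on $P$,
\begin{equation}\label{STEP}
[F]_N(x)=F(x,x)+\sum_{j=1}^JN^{-j}[F_j]_N(x)+O(N^{-J-1}).
\end{equation}
Subtracting $F(x,x)$, we may assume that $F$ vanishes on the diagonal.
Take a partition of unity $\chi_v\in C_0^\infty(U_v)$ on $P$, and
$\tilde\chi_v\in C_0^\infty(U_v)$ equal to $1$ near $\supp\chi_v$. Then
$F-\sum_v\chi_v(x)\tilde\chi_v(y)F$ vanishes near the diagonal, so it
contributes $O(N^{-\infty})$ by Lemma \ref{ROUGH} (2), (3). On
$U_v\times U_v$, apply Hadamard's formula to $F(x,\cdot)$ in the
coordinates $t\in\R_+^m$. This reduces the claim to the case
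$$
F(x,y)=\big(t_k(y)-t_k(x)\big)G(x,y),
$$
where $G$ is smooth and supported in $K\times K$, with $K$ a compact
subset of a chart.

Extend $G$ by zero to a smooth function on $P\times\R_+^m$. Multiply
\eqref{DIFF} by $G(x,\al/N)$ and sum. Since $R(\al)=0$ for $\al_k=0$,
shifting the index gives the exact identity
$$
\sum_\al R(\al)\,G\Big(x,\frac\al N\Big)p_\al(x)
=t_k(x)\sum_\al G\Big(x,\frac{\al+e_k}N\Big)p_\al(x).
$$
Divide by $\Pi_N(x)$. Insert Lemma \ref{RATIO} on the left and the
Taylor expansion of $G$ in $y_k$ on the right. The remainders are
uniform, and remain so after averaging. We obtain \eqref{STEP} with
$$
F_j(x,y)=\frac{t_k(x)}{j!}\,\partial_{y_k}^jG(x,y)-r_j(y)\,G(x,y),
$$
and the claim is proved.

Suppose now that, for every $F$, $[F]_N$ equals a polynomial in $N^{-1}$
with coefficients in $C^\infty(P)$ up to a uniform error $O(N^{-J})$.
This is trivially so for $J=0$. Applying the hypothesis to the $F_j$ in
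\eqref{STEP} gives the same statement for $J+1$. Hence $[F]_N$ has an
expansion in $C^0(P)$, with leading term $F(x,x)$.

Derivatives follow from the usual interpolation inequality
$$
\|g\|_{C^n(P)}\le C_n\big(\varepsilon^{-n}\|g\|_{C^0(P)}
+\varepsilon\|g\|_{C^{n+1}(P)}\big),\qquad0<\varepsilon\le1 .
$$
(To prove it, bound on $P$ the degree $n$ Taylor polynomial at $x$ of
$y\mapsto g(x+\varepsilon(y-x))$, and use the equivalence of norms on
polynomials of degree at most $n$.) Let $g$ be the error in the
expansion after the terms $j<J$. By Lemma \ref{ROUGH} (1), (3), and
since there are $O(N^m)$ lattice points, $\|g\|_{C^{n+1}}=O(N^d)$ with
$d\ge0$ independent of $J$. Taking $\varepsilon=N^{-J/(n+1)}$ gives
$\|g\|_{C^n}=O(N^{d-J/(n+1)})$. As $J$ is arbitrary and the coefficients
are smooth, the expansion holds in $C^n(P)$.
\end{proof}

This gives the expansion of $B_{h^N}f$. To pass to the numerator we use
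$\int_Pp_\al\,dx=1$ and Poisson summation: if $f$ is smooth and
supported in the interior of $P$, then
\begin{equation}\label{POISSON}
\int_P\ncal_{h^N}f\,dx=\sum_{\al\in\Z^m}f\Big(\frac\al N\Big)
=N^m\int_Pf\,dx+O(N^{-\infty}).
\end{equation}

\begin{prop}\label{TYZ}
$N^{-m}\Pi_N$ has an expansion $\sum_ja_jN^{-j}$ in $C^\infty(P)$, and
$a_0=1$.
\end{prop}

\begin{proof}
Work in a chart. Summing \eqref{ODE} over $\al$ gives
$$
t_k\frac{\partial}{\partial t_k}\log\Pi_N=N\,[y_k-x_k]_N .
$$
By Proposition \ref{MAIN} the right side has an expansion in $C^\infty$.
The factor $t_k$ can be removed, because any smooth $g$ satisfies
$$
g(t)=\int_0^1\frac{\partial(t_kg)}{\partial t_k}(t_1,\dots,st_k,\dots,t_m)\,ds .
$$
So $d\log\Pi_N$ has an expansion in $C^\infty(P)$. Integrate along
segments from a fixed point $x^0\in P$ and exponentiate. It follows that
$A_N=\Pi_N/\Pi_N(x^0)$ has an expansion in $C^\infty(P)$ with positive
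leading term.

For one fixed $f\ge0$ of integral $1$, \eqref{POISSON} reads
$$
\Pi_N(x^0)\int_PA_N\,B_{h^N}f\,dx=N^m+O(N^{-\infty}).
$$
The integral has an expansion with positive leading term. Hence
$N^{-m}\Pi_N(x^0)$ has an expansion, and so does $N^{-m}\Pi_N$. The
leading term of \eqref{POISSON} now says that $\int a_0f=\int f$ for all
$f$ supported in the interior, so $a_0=1$.
\end{proof}

Since $\ncal_{h^N}f=\Pi_NB_{h^N}f$, the expansions of Theorems \ref{BB}
and \ref{NUM} hold for certain linear maps
$\lcal_j,\ncal_j:C^\infty(P)\to C^\infty(P)$. They satisfy
\begin{equation}\label{LN}
\lcal_0=\ncal_0=I,\qquad\ncal_j1=a_j,\qquad
\lcal_j=\ncal_j-\sum_{i=1}^ja_i\lcal_{j-i}.
\end{equation}

\section{\label{COEF}Geometric expressions for the coefficients: end of the proof}

It remains to identify these maps. Equation \eqref{ODE} gives
\begin{equation}\label{COMM}
\ncal_{h^N}(x_kf)=(x_k+N^{-1}X_k)\,\ncal_{h^N}f,
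\end{equation}
and therefore $\ncal_j(x_kf)=x_k\ncal_jf+X_k\ncal_{j-1}f$ for $j\ge1$.
Fix $y\in P$, apply $\ncal_j$ to the first formula in \eqref{HAD}, and
evaluate at $y$. The result is
\begin{equation}\label{REC}
(\ncal_jf)(y)=a_j(y)f(y)+\sum_k\big(X_k\ncal_{j-1}D_k^yf\big)(y).
\end{equation}

Assume inductively that $\ncal_{j-1}$ is a differential operator of order
at most $2j-2$ whose coefficients are universal polynomials in $H$ and
its derivatives. By \eqref{REC} and the second formula in \eqref{HAD},
$$
\ncal_j=a_j+\sum_{1\le|\gamma|\le2j}n_{j,\gamma}\,\partial^\gamma,
$$
where the $n_{j,\gamma}$ are again such polynomials. By \eqref{POISSON},
$\int_P\ncal_jf\,dx=0$ for all $f$ supported in the interior.
Integrating by parts, we find
\begin{equation}\label{AJ}
a_j=-\sum_{1\le|\gamma|\le2j}(-1)^{|\gamma|}\,\partial^\gamma n_{j,\gamma}
\end{equation}
in the interior, and by continuity on $P$. So $a_j$ is a universal
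polynomial as well, and the induction is complete.

Let $\sigma_j=\sum_{|\gamma|=2j}n_{j,\gamma}\xi^\gamma$, with
$\sigma_0=1$. The same two formulas give
$\sigma_j=\frac1{2j}\langle H\xi,\xi\rangle\sigma_{j-1}$. Thus
$\sigma_j=\langle H\xi,\xi\rangle^j/(2^jj!)$, and $\ncal_j$ has order
exactly $2j$. By \eqref{LN}, $\lcal_j$ has the same principal part, and
its coefficients are also universal polynomials in $H$ and its
derivatives. For $j=1$ we get
\begin{equation}\label{FIRST}
\lcal_1=\frac12\sum_{k,l}H_{kl}\partial_k\partial_l,\qquad
\ncal_1=\lcal_1+\frac S2,\qquad S:=-\sum_{k,l}\partial_k\partial_lH_{kl}.
\end{equation}
This proves Theorems \ref{BB} and \ref{NUM}. \qed

\section{\label{SUMS}Riemann sums over the polytope: Proof of Corollary \ref{EM}}

Since $\sum_\al f(\al/N)=\int_P\ncal_{h^N}f\,dx$, Theorem \ref{NUM} leaves
only $\int_P\ncal_1f\,dx$ to be evaluated. The formula needed is
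Donaldson's \cite[Lemma 3.3.5]{D}, and it can be read off in the charts.
By \eqref{FIRST}, $2\ncal_1f=\dv W$, where
$$
W=\sum_k(X_kf-f\dv X_k)\,\partial_k .
$$
This vector field does not depend on the choice of affine coordinates. In
a chart, $X_k=t_k\,\partial/\partial t_k$, so on the facet $x_k=0$ we have
$X_k=0$ and $\dv X_k=1$. The $k$th component of $W$ there is $-f$, and
the outward flux is $f\,d\sigma$. Hence
$\int_P\ncal_1f\,dx=\frac12\int_{\partial P}f\,d\sigma$. \qed

\begin{rem}

\noindent{\bf (i)} Asymptotic coefficients are unique, so the $\lcal_j$
are the operators of \cite{Z1} and the $a_j$ are the Bergman
coefficients of \cite{Ca,Z2}. For instance $a_1=S/2$, and $S$ is the
scalar curvature by Abreu's formula \cite{A}, in the normalization of
\cite{Z1}. By \eqref{REC} and \eqref{LN}, the coefficients of $\lcal_j$
are also polynomials in $H,a_1,\dots,a_{j-1}$ and their derivatives along
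the $X_k$. Lu's expressions \cite{Lu} for the $a_j$ in terms of the
Riemann tensor of $\omega$ may therefore be substituted, as in
\cite{Z1}.
\medskip

\noindent{\bf (ii)} One more step of the recursion gives, with summation
over repeated indices,
$$
\lcal_2=\frac12(X_kS)\,\partial_k
+\frac16(X_kH_{pq})\,\partial_k\partial_p\partial_q
+\frac18H_{kl}H_{pq}\,\partial_k\partial_l\partial_p\partial_q .
$$
In the case of \S\ref{FS}, $H=x(1-x)$ and $S=2$, and this reduces to the
classical operator
$\frac16x(1-x)(1-2x)\partial^3+\frac18x^2(1-x)^2\partial^4$.
\end{rem}

\end{document}
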